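\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\LP}{LP}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\slack}{slack}
\DeclareMathOperator{\sgn}{sgn}

\title{Maximum edge-disjoint paths in capacitated rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the maximum edge-disjoint paths problem on a cycle with edge capacities, also known as \emph{routing and call control in rings}. The task is to accept as many requests as possible and to send each of them one of the two ways around the cycle. Anand and Erlebach (2003) showed how to accept at most three requests fewer than the optimum, and to our knowledge the complexity of the problem has been open since. We solve it exactly in polynomial time.

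More generally, we can select and route exactly $k$ requests so as to minimize any sum of non-decreasing convex functions of the edge loads. We also prove that the natural LP-relaxation overestimates the maximum number of requests by at most one, and we characterize when it does so by a condition on odd components. The starting point is the redistribution of non-nested intervals that Armbruster, Rohwedder, Weltge, Wiese, and Zhang used for an assignment problem. Finally, we show that the problem becomes strongly NP-hard if the ring is bidirected or if the requests have profits.
\end{abstract}

\section{Introduction}

Suppose that we operate a communication network in the shape of a ring, in which every link $e$ can carry $c_e$ connections. We receive a list of requests, each asking for a connection between two nodes. For each request we have three options: route it clockwise, route it counterclockwise, or reject it. The \emph{routing and call control problem} is to accept as many requests as possible without exceeding the capacities. Equivalently, it is the maximum edge-disjoint paths problem on a cycle with parallel edges.

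The problem combines a selection with a routing decision, and each of the two is well understood on its own. Whether \emph{all} requests can be routed is characterized by theorems of Okamura and Seymour~\cite{OS} and Frank~\cite{Frank}, and it can be decided efficiently~\cite{FNSST,SSW}. If every request comes with a \emph{prescribed} route, then a largest feasible subset is found by an algorithm of Adamy, Amb\"uhl, Anand, and Erlebach~\cite{AAAE}. The problem is also polynomial if every request may be served arbitrarily often, as shown by Bentz, Costa, L\'etocart, and Roupin~\cite{BCLR}.

For the combined problem, Anand and Erlebach~\cite{AE} gave an algorithm in 2003 that accepts at most three requests fewer than an optimal solution. We are not aware of a better guarantee, nor of a hardness result. This is a conspicuous gap, because the neighboring cases are settled. On capacitated paths the problem reduces to minimum cost flow, while it is APX-hard on capacitated trees~\cite{GVY} and on trees of rings~\cite{Erlebach}.

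There are two obstacles to solving the problem by linear programming. First, the incidence matrix of edges and routes is not totally unimodular. Second, there is a parity phenomenon. On a cycle with four edges of capacity one, both diagonals can be routed fractionally, but only one can be routed integrally. When all requests must be accepted, the parity of the number of routes ending at each node is known in advance, and the classical algorithms rely on this. In our setting, every rejection changes the parity at two nodes.

\subsection{Our contribution}

We give a polynomial-time algorithm for the routing and call control problem. In fact, for a given $k$ it selects and routes exactly $k$ requests such that a sum of non-decreasing convex functions of the edge loads is minimized. Capacities and multiplicities of requests may be encoded in binary.

For the first obstacle we use the key idea of Armbruster, Rohwedder, Weltge, Wiese, and Zhang~\cite{ARWWZ}. In their \emph{multiplicative assignment problem with upgrades} one selects $k$ intervals, and at each point of the line one pays a convex function of the number of selected intervals containing it. An exchange argument rules out nested pairs among the fractionally selected intervals. These can then be sorted and dealt out alternately, which balances all points simultaneously. We apply this idea to arcs of a circle, treating the two routes of a request as unrelated arcs. The result is an integral solution that is as cheap as the LP optimum, but that may use \emph{both} routes of a request. We call such a pair of routes a \emph{loop}.

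Our main technical contribution is an optimal way to remove the loops, which resolves the second obstacle. A loop can be traded for two rejected requests that have disjoint routes. If $h\ge1$ loops survive this, then the rejected requests cross pairwise and divide the ring into cyclically ordered \emph{sectors}. Trading a loop for the two requests that bound a sector has a price, which is given by a minimum weight vertex cover in a bipartite graph. We prove that the integral optimum exceeds the fractional one by exactly the smallest total price of $h$ pairwise non-adjacent sectors. In particular, no request that is accepted at this stage ever has to be rejected.

As a consequence, $k$ requests can be routed if and only if this is possible fractionally and a Tutte-type condition on odd components holds. The integral optimum is the LP optimum rounded down, unless the LP optimum is an integer at which this condition fails, and then it is smaller by one. For maximizing the number of explicitly listed requests we also obtain a combinatorial algorithm.

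It is natural to ask for the same results in bidirected rings, where the two directions of a link have separate capacities, or for requests with individual profits. We prove that both variants are strongly NP-hard.

\subsection{Other related work}

{\bf Ring loading.}
In the ring loading problem all demands must be routed. Several of our tools come from this literature. Schrijver, Seymour, and Winkler~\cite{SSW} uncross parallel demands until a pairwise crossing family remains. Adjusting capacities by one to obtain the right parities goes back to Frank~\cite{Frank}, see also~\cite{FNSST,SSW}. Wilfong and Winkler~\cite{WW} solve the bidirected problem with unit demands by fixing an integral total, uncrossing nested routes, and rounding prefix sums. That fixing the total makes matrices with circular ones in rows tractable is due to Bartholdi, Orlin, and Ratliff~\cite{BOR}.

\medskip\noindent{\bf Selecting $k$ intervals.}
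Arguments closely related to those of~\cite{ARWWZ} were recently used to compute Thiele voting rules on interval domains, by Manurangsi and Sornat~\cite{MS} and by Avramidis, Lassota, Schmidt-Kraepelin, and Vetta~\cite{ALSV}. The latter also shift weight between nested sets in an LP solution. Our Lemmas~\ref{lem:clean} and~\ref{lem:redistribution} adapt the ideas of~\cite{ARWWZ,ALSV,WW}, and we claim no novelty for that step. In those problems the LP-relaxation with a fixed total is exact, whereas ours is not.

\section{Basic definitions and LP-formulation}

The \emph{ring} is a cycle $(V,E)$ with $|E|\ge3$ and capacities $c\in\Z_{\ge0}^E$. A \emph{call} $i\in I$ consists of two distinct vertices, its \emph{terminals}, and a demand $u_i\in\Z_{\ge1}$. It stands for $u_i$ identical requests, which are accepted and routed independently. By merging calls, we may assume that no two of them have the same pair of terminals. The two \emph{routes} of $i$ are the edge sets $P_i$ and $\bar P_i=E\setminus P_i$ of the paths between its terminals. Let $\cP$ be the set of all $2|I|$ routes. For $x\in\R_{\ge0}^{\cP}$ we define the \emph{value}, the \emph{loads}, and the accepted and rejected demands by
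\[
|x|:=\sum_{P\in\cP}x_P,\qquad \ell_e(x):=\sum_{P\ni e}x_P,\qquad a^x_i:=x_{P_i}+x_{\bar P_i},\qquad z^x_i:=u_i-a^x_i .
\]
We call $x$ a \emph{fractional routing} if $a^x\le u$, and a \emph{routing} if it is in addition integral. It is \emph{feasible} if $\ell(x)\le c$. Throughout, $U:=\sum_i u_i$, the number $k\in\{0,\dots,U\}$ is the desired value, and $r:=U-k$ is the number of rejections.

Each edge $e$ has a cost function $\varphi_e$. On $[0,c_e]$ it is non-decreasing, convex, and piecewise linear with integral breakpoints, and it is given by the list of its pieces. We set $\varphi_e(t):=\infty$ for $t>c_e$, so $\varphi_e$ is non-decreasing and convex on $\R_{\ge0}$. Let $\Phi(y):=\sum_e\varphi_e(y_e)$. We denote by $\OPT(k)$ the minimum \emph{cost} $\Phi(\ell(x))$ of a routing $x$ of value $k$. It is finite exactly if a feasible routing of value $k$ exists.

\paragraph{Cuts.}
A \emph{cut} is a pair of distinct edges. Two edges $e,f$ \emph{separate} call $i$ if one of them lies in $P_i$ and the other in $\bar P_i$. For $d\in\R^I$, let $d(e,f)$ be the sum of $d_i$ over the calls separated by $e,f$; in particular $d(e,e)=0$. Let $b^x(e,f)$ be the sum of $x_P$ over the routes containing both $e$ and $f$. Then
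\begin{equation}\label{eq:cut}
\ell_e(x)+\ell_f(x)=a^x(e,f)+2b^x(e,f)\qquad\text{for all }e,f\in E.
\end{equation}
The next lemma is the theorem of Okamura and Seymour~\cite{OS} for rings. Appendix~\ref{apx} contains a short algorithmic proof.

\begin{lemma}\label{lem:OS}
Let $d\in\Q_{\ge0}^I$ and $w\in\Q^E$ be such that the \emph{slack} $w_e+w_f-d(e,f)$ is non-negative for all $e,f\in E$, including $e=f$. In polynomial time we can compute $x\ge0$ with $a^x=d$ and $\ell(x)\le w$. If $d$ and $w$ are integral and all slacks are even, then $x$ is integral.
\end{lemma}

\paragraph{Parity.}
Let $w\in\Z^E$. The \emph{degree} of a vertex $v$ is the sum of $w$ over its two edges plus the total demand of the calls with terminal $v$. For $F\subseteq E$, let $\odd(F,w)$ be the number of components of $(V,E\setminus F)$ whose total degree is odd. This number is zero if $|F|\le1$, and it cannot decrease when $F$ grows. If $|F|\ge2$, then a component bounded by the edges $e,f\in F$ is odd exactly if $w_e+w_f+u(e,f)$ is odd. In particular, $\odd(F,w)$ depends only on the entries of $w$ on $F$.

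\begin{lemma}\label{lem:parity}
If a routing $x$ of value $k$ satisfies $\ell_e(x)=w_e$ for all $e\in F$, then $\odd(F,w)\le2r$.
\end{lemma}
\begin{proof}
For an odd component bounded by $e$ and $f$, Equation~\eqref{eq:cut} shows that $z^x(e,f)$ is odd. Hence the component contains a terminal of a call $i$ with $z^x_i\ge1$. There are at most $r$ such calls.
\end{proof}

\paragraph{Linear program.}
We denote by $\LP(k)$ the optimum of the relaxation
\[
\min\bigl\{\Phi(\ell(x)) \;:\; x_{P_i}+x_{\bar P_i}\le u_i\ \ \forall i\in I,\quad |x|=k,\quad x\ge0\bigr\}.
\]
With the constraints $\ell(x)\le c$ and one additional variable for the cost of each edge, this is a linear program of polynomial size.

The relaxation is not exact even if the capacities are large. Take the cycle with four edges, its two diagonals as calls of demand one, $k=2$, and $\varphi_e(t)=t^2$ at all integers $t\le c_e$. Splitting both calls evenly gives load one on every edge and cost $4$. Every routing of value $2$ has loads $2,1,0,1$ and cost $6$. Next, we determine this gap for every instance.

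\section{Optimal integral routings}\label{sec:main}

This section contains our two main results.

\begin{theorem}\label{thm:main}
In polynomial time we can compute a feasible routing of value $k$ with minimum cost, or determine that there is none. In particular, a feasible routing of maximum value can be computed in polynomial time.
\end{theorem}

Call a cut $\{e,f\}$ \emph{critical} if $u(e,f)=c_e+c_f+r$, and let $F_k$ be the union of all critical cuts. Let $k^*$ be the maximum value of a feasible fractional routing.

\begin{theorem}\label{thm:char}
A feasible routing of value $k$ exists if and only if $k\le k^*$ and $\odd(F_k,c)\le2r$. The second condition holds whenever $k<k^*$.
\end{theorem}

We begin with Theorem~\ref{thm:main} and return to Theorem~\ref{thm:char} in Section~\ref{sec:char}. Assume that $\LP(k)$ is finite, as otherwise there is no feasible routing of value $k$. We compute an optimal LP solution and round it, ignoring for the moment the constraint that links the two routes of a call.

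\begin{definition}
A \emph{relaxed routing} is a vector $x\in\Q^{\cP}$ with $0\le x_{P_i},x_{\bar P_i}\le u_i$ for all $i\in I$. It is \emph{clean} if there are no routes $Q\subsetneq P$ for which both $x_Q$ and $x_P$ are non-integral.
\end{definition}

\begin{lemma}\label{lem:clean}
Given a relaxed routing, in polynomial time we can compute a clean relaxed routing with the same value and no larger loads.
\end{lemma}
\begin{proof}
If $Q\subsetneq P$ violate the definition, increase $x_Q$ and decrease $x_P$ at the same rate until one of them is integral. This respects the integral bounds, preserves the value, and increases no load. Each such step reduces the number of non-integral entries.
\end{proof}

The following circular counterpart of the redistribution in~\cite{ARWWZ} is proved in Section~\ref{sec:redistribution}.

\begin{lemma}[Redistribution lemma]\label{lem:redistribution}
Given a clean relaxed routing $x$ of value $k$ with $\ell(x)\le c$, in polynomial time we can compute an integral relaxed routing $x'$ of value $k$ with $\Phi(\ell(x'))\le\Phi(\ell(x))$.
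\end{lemma}

The vector $x'$ may exceed the demand of a call, but only by using both of its routes. One unit on each of these routes adds two to the value and one to every load, no matter which call they belong to. We therefore detach such loops from their calls.

Two calls \emph{cross} if no route of one is disjoint from a route of the other. Equivalently, their four terminals are distinct and alternate around the ring.

\begin{definition}
A \emph{looped routing} is a pair $(x,h)$ of a routing $x$ and a number $h\in\Z_{\ge0}$. Its value is $|x|+2h$, and its load on an edge $e$ is $\ell_e(x)+h$. It is \emph{reduced} if $h=0$, or if $z^x\in\{0,1\}^I$ and the calls with $z^x_i=1$ cross pairwise.
\end{definition}

\begin{lemma}\label{lem:reduce}
Given an integral relaxed routing, in polynomial time we can compute a reduced looped routing with the same value and no larger loads.
\end{lemma}
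\begin{proof}
Start with $h=0$. For each call $i$, subtract $\min\{x_{P_i},x_{\bar P_i}\}$ from both of its entries and add this amount to $h$. Now every call uses at most one route, so $x$ is a routing. Next, for each call $i$ in turn, add $\min\{h,\lfloor z^x_i/2\rfloor\}$ to both of its entries and subtract this amount from $h$. Afterwards $h=0$ or $z^x\in\{0,1\}^I$. Finally, as long as $h\ge1$ and two calls with rejected demand one have disjoint routes, add one unit on each of these two routes and decrease $h$ by one. This happens at most $|I|/2$ times. No step changes the value or increases a load.
\end{proof}

Applying the three lemmas to the optimal LP solution, we obtain a reduced looped routing $(x,h)$ of value $k$ whose load vector $y$ satisfies
\begin{equation}\label{eq:y}
\Phi(y)\le\LP(k).
\end{equation}
If $h=0$, then $x$ is an optimal routing. So assume that $h\ge1$, and note that $1\le y_e\le c_e$ for all $e$.

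The set $Z:=\{i:z^x_i=1\}$ consists of $s:=r+2h$ pairwise crossing calls. Let $v_0,\dots,v_{2s-1}$ be their terminals in clockwise order, and let $G_j$ be the set of edges from $v_j$ to $v_{j+1}$, with indices modulo $2s$. Each call of $Z$ has one terminal of every other call of $Z$ on either side. Thus $Z=\{i_0,\dots,i_{s-1}\}$, where $i_j$ has the terminals $v_j$ and $v_{j+s}$. The \emph{sectors} $S_j:=G_j\cup G_{j+s}$ partition $E$. Indices of these calls and of sectors are taken modulo $s$. Let $C$ be the auxiliary cycle on the vertex set $Z$ that has, for each sector $S_j$, an edge $j$ joining $i_j$ and $i_{j+1}$. For $s=2$ it consists of two parallel edges.

\begin{definition}
A \emph{tight cut} of $S_j$ is a cut $\{e,f\}$ with $e\in G_j$, $f\in G_{j+s}$, and $b^x(e,f)=0$. A vector $\delta\in\Z^{S_j}$ is \emph{admissible} if $y_e+\delta_e\ge0$ for all $e\in S_j$ and $\delta_e+\delta_f\ge0$ for all tight cuts $\{e,f\}$ of $S_j$. For such a vector let
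\[
\Delta_j(\delta):=\sum_{e\in S_j}\bigl(\varphi_e(y_e+\delta_e)-\varphi_e(y_e)\bigr).
\]
A \emph{flip} is an admissible vector with entries $\pm1$. The \emph{price} $\pi_j\in\R\cup\{\infty\}$ is the minimum of $\Delta_j$ over all flips of $S_j$.
\end{definition}

Intuitively, a flip is the change of loads that occurs when we trade one loop for the calls $i_j$ and $i_{j+1}$ and reroute. The next lemma says that $h$ independent trades of this kind are optimal. We prove it in Section~\ref{sec:matching}.

\begin{lemma}[Matching lemma]\label{lem:matching}
We have
\[
\OPT(k)=\Phi(y)+\min\Bigl\{\sum_{j\in M}\pi_j\;:\;M\text{ is a matching in }C,\ |M|=h\Bigr\}.
\]
Given a minimizing matching and cheapest flips of its sectors, we can compute a routing of value $k$ and cost $\OPT(k)$ in polynomial time.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the bipartite graph with sides $G_j$ and $G_{j+s}$ whose edges are the tight cuts of $S_j$. Since $y\ge1$, a vector with entries $\pm1$ is a flip exactly if its positive entries form a vertex cover of this graph. Hence a cheapest flip is a minimum weight vertex cover for the weights $\varphi_e(y_e+1)-\varphi_e(y_e-1)\in[0,\infty]$, which one minimum cut computation finds. A cheapest matching of size $h$ in the cycle $C$ is found by dynamic programming, and Lemma~\ref{lem:matching} then yields an optimal routing. The maximum value is found by binary search on $k$.
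\end{proof}

\subsection{Proof of the redistribution lemma}\label{sec:redistribution}

Orient all routes clockwise and consider those with non-integral entries in $x$. Since $x$ is clean, their first edges are distinct. Let $R_1,\dots,R_m$ be these routes in the clockwise order of their first edges.

We claim that the routes $R_j$ containing a given edge $e$ are cyclically consecutive. Walk counterclockwise around the ring, starting with $e$, and list the routes as their first edges are met. Suppose that $P$ contains $e$ and that $Q$ is listed before $P$. Then $Q$ starts on the part of $P$ from its first edge to $e$. If $Q$ did not contain $e$, it would be contained in $P$. So the routes containing $e$ form a prefix of the list, which proves the claim.

Let $\gamma_j$ be the sum of the fractional parts of $x_{R_1},\dots,x_{R_j}$, with $\gamma_0=0$. Since $|x|=k$, the number $\gamma_m$ is an integer. For $\theta\in[0,1)$ define
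\[
x^\theta_{R_j}:=\lfloor x_{R_j}\rfloor+\lfloor\gamma_j+\theta\rfloor-\lfloor\gamma_{j-1}+\theta\rfloor,
\]
and let $x^\theta$ agree with $x$ on all other routes. This is systematic sampling~\cite{Madow}. If all fractional parts equal $1/2$, it rounds up every second route, as in~\cite{ARWWZ}.

Let $\theta$ be uniformly random. For $p\le q$, the number $\lfloor\gamma_q+\theta\rfloor-\lfloor\gamma_p+\theta\rfloor$ is $\gamma_q-\gamma_p$ rounded up or down, and its expectation is $\gamma_q-\gamma_p$. So on any interval of indices, the sum of $x^\theta$ is an unbiased rounding of the sum of $x$ to an adjacent integer. In particular, $x^\theta$ is an integral relaxed routing of value $k$. As the sum over all indices is an integer that does not change, the same rounding property holds for complements of intervals.

By the claim, $\ell_e(x^\theta)$ therefore lies in $\{\lfloor\ell_e(x)\rfloor,\lceil\ell_e(x)\rceil\}$ and has expectation $\ell_e(x)$. Between these two integers $\varphi_e$ is finite and affine. Thus the expectation of $\Phi(\ell(x^\theta))$ equals $\Phi(\ell(x))$. Each vector $x^\theta$ already occurs for one of the values $\theta=\lceil\gamma_j\rceil-\gamma_j$ with $0\le j\le m$, and we output the cheapest of these. \qed

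\subsection{Proof of the matching lemma}\label{sec:matching}

We first construct a routing from a matching and then show that no routing is cheaper. Only Lemma~\ref{lem:sector} uses Inequality~\eqref{eq:y}. Everything before it holds for any reduced looped routing of value $k$ with $h\ge1$ and $y\le c$.

Let $Q_j:=G_j\cup\dots\cup G_{j+s-1}$. This is a route of $i_j$, and we have $Q_j\setminus Q_{j+1}=G_j$ and $Q_{j+1}\setminus Q_j=G_{j+s}$. This implies the following.

\begin{observation}\label{obs}
Let $e,f\in E$.
\begin{itemize}
\item[a)] They separate exactly one of $i_j$ and $i_{j+1}$ if and only if one of them lies in $S_j$ and the other does not.
\item[b)] If $e\in S_j$ and they separate both $i_j$ and $i_{j+1}$, then one of them lies in $G_j$ and the other in $G_{j+s}$.
\end{itemize}
\end{observation}

A tight cut separates all $s$ calls of $Z$. By~\eqref{eq:cut}, it satisfies
\begin{equation}\label{eq:tight}
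y_e+y_f=u(e,f)-s+2h=u(e,f)-r.
\end{equation}
For $N\subseteq Z$ with $|N|=2h$, let $d^N$ arise from $a^x$ by adding one to each call of $N$. Then $d^N\le u$, and the entries of $d^N$ sum to $k$. Let $\nu_N(e,f)$ be the number of calls in $N$ that are \emph{not} separated by $e,f$. Equation~\eqref{eq:cut} gives
\begin{equation}\label{eq:slack}
y_e+y_f-d^N(e,f)=2b^x(e,f)+\nu_N(e,f)\ge0\qquad\text{for all }e,f\in E.
\end{equation}
Together with Observation~\ref{obs}\,b), this yields:

\begin{observation}\label{obs:zero}
If $i_j,i_{j+1}\in N$, $e\in S_j$, and the slack~\eqref{eq:slack} is zero, then $\{e,f\}$ is a tight cut of $S_j$.
\end{observation}

\begin{lemma}\label{lem:combine}
Let $M$ be a matching of size $h$ in $C$, and let $\sigma\in\Z^E$ be a flip on each sector of $M$ and zero elsewhere. In polynomial time we can compute a routing of value $k$ with loads at most $y+\sigma$.
\end{lemma}
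\begin{proof}
Let $N$ be the set of the $2h$ calls covered by $M$. We apply Lemma~\ref{lem:OS} to $d^N$ and $y+\sigma$. The slack of $e,f$ is
\[
\sigma_e+\sigma_f+2b^x(e,f)+\nu_N(e,f).
\]
By Observation~\ref{obs}\,a), the two calls of an edge $j\in M$ contribute an odd amount to $\nu_N(e,f)$ exactly if one of $e,f$ lies in $S_j$ and the other does not. Summing over $j\in M$ gives $\nu_N(e,f)\equiv\sigma_e+\sigma_f\pmod2$. So all slacks are even.

A negative slack would thus be at most $-2$. This requires that $\sigma_e=\sigma_f=-1$ and that~\eqref{eq:slack} is zero. Then $e\in S_j$ for some $j\in M$, and $\{e,f\}$ is a tight cut of $S_j$ by Observation~\ref{obs:zero}. This contradicts the admissibility of the flip.
\end{proof}

For the lower bound, we show that sectors which destroy all matchings of size $h$ create many odd components.

\begin{lemma}\label{lem:runs}
Let $J$ be a set of edges of $C$ such that $C-J$ has no matching of size $h$. Suppose that we choose one tight cut of $S_j$ for each $j\in J$, and let $F$ be the union of these cuts. Then $\odd(F,y)>2r$.
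\end{lemma}
\begin{proof}
Since $2h\le s$, the set $J$ is not empty, so $C-J$ is a disjoint union of paths. If $q$ of them have an odd number of vertices, then a largest matching has size $(s-q)/2<h$. Hence $q>r$.

Consider such a path $i_{j+1},\dots,i_{j+t}$, where $t\le s$ is odd and $j,j+t\in J$. The set $F$ has one edge $e$ in $G_j$, one edge $f$ in $G_{j+t}$, and no edge in between. The component from $e$ to $f$ contains $v_{j+1},\dots,v_{j+t}$ and no other terminal of $Z$. Therefore $z^x(e,f)=t$, and~\eqref{eq:cut} gives $y_e+y_f\equiv u(e,f)-t\pmod2$. So this component is odd. By symmetry, so is the component containing $v_{j+s+1},\dots,v_{j+s+t}$. In total we obtain $2q$ distinct odd components.
\end{proof}

We say that $\delta\in\Z^{S_j}$ \emph{pins} $S_j$ if $\delta_e=\delta_f=0$ for some tight cut $\{e,f\}$ of $S_j$.

\begin{lemma}\label{lem:sector}
Every admissible $\delta\in\Z^{S_j}$ satisfies $\Delta_j(\delta)\ge0$. If $\delta$ does not pin $S_j$, then $\Delta_j(\delta)\ge\pi_j$.
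\end{lemma}
\begin{proof}
We may assume that $\Delta_j(\delta)$ is finite. Extend $\delta$ by zeros to $E$, and choose $N\subseteq Z$ of size $2h$ containing $i_j$ and $i_{j+1}$. If the slack~\eqref{eq:slack} of $e,f$ is zero, then by Observation~\ref{obs:zero} either both edges lie outside $S_j$ or they form a tight cut of $S_j$. In both cases $\delta_e+\delta_f\ge0$. So for a small rational $\varepsilon\in(0,1]$, Lemma~\ref{lem:OS} applies to $d^N$ and $y+\varepsilon\delta$. It yields a fractional routing of value $k$ with loads at most $y+\varepsilon\delta$. By~\eqref{eq:y} and convexity,
\[
\Phi(y)\le\LP(k)\le\Phi(y+\varepsilon\delta)\le\Phi(y)+\varepsilon\Delta_j(\delta),
\]
which proves the first statement.

Now suppose that $\delta$ does not pin $S_j$. For $e\in S_j$, let $\sigma_e:=1$ if $\delta_e\ge1$ and $\sigma_e:=-1$ otherwise, and let $\delta'_e:=\delta_e-\sgn(\delta_e)$. On a tight cut $\{e,f\}$ we have $\delta_e+\delta_f\ge0$, and the two entries are not both zero. So one of them, say $\delta_e$, is at least one, which shows that $\sigma$ is a flip. If $\delta_f\ge0$, then $\delta'_e,\delta'_f\ge0$, and otherwise $\delta'_e+\delta'_f=\delta_e+\delta_f\ge0$. Since each entry of $\delta'$ lies between zero and the entry of $\delta$, it follows that $\delta'$ is admissible.

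Let $g_e(t):=\varphi_e(y_e+t)-\varphi_e(y_e)$. We claim that $g_e(\sigma_e)+g_e(\delta'_e)\le g_e(\delta_e)$. If $\delta_e=0$, this says $g_e(-1)\le0$ and holds by monotonicity. Otherwise $\sigma_e=\lambda\delta_e$ and $\delta'_e=(1-\lambda)\delta_e$ for $\lambda=1/|\delta_e|$, and it follows from convexity and $g_e(0)=0$. Summing over $S_j$ and applying the first statement to $\delta'$ gives $\Delta_j(\delta)\ge\Delta_j(\sigma)+\Delta_j(\delta')\ge\pi_j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:matching}]
Lemma~\ref{lem:combine} gives the inequality ``$\le$'' and the algorithm. For the converse, let $x'$ be any routing of value $k$, and let $\delta^j$ be the restriction of $\ell(x')-y$ to $S_j$. By~\eqref{eq:cut} and~\eqref{eq:tight}, every tight cut satisfies
\[
\ell_e(x')+\ell_f(x')\ge u(e,f)-r=y_e+y_f.
\]
So each $\delta^j$ is admissible. Let $J$ be the set of all $j$ for which $\delta^j$ pins $S_j$, and let $F$ be the union of one witnessing cut for each of them. Then $\ell(x')$ and $y$ agree on $F$, so $\odd(F,y)\le2r$ by Lemma~\ref{lem:parity}. By Lemma~\ref{lem:runs}, there is a matching $M$ of size $h$ in $C-J$. Lemma~\ref{lem:sector} now yields
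\[
\Phi(\ell(x'))=\Phi(y)+\sum_{j=0}^{s-1}\Delta_j(\delta^j)\ge\Phi(y)+\sum_{j\in M}\pi_j.\qedhere
\]
\end{proof}

\subsection{Characterization of the attainable values}\label{sec:char}

We now disregard the costs and prove Theorem~\ref{thm:char}.

\begin{lemma}\label{lem:blocked}
Given a reduced looped routing $(x,h)$ of value $k$ with loads $y\le c$, in polynomial time we can compute a feasible routing of value $k$ or conclude that $\odd(F_k,c)>2r$.
\end{lemma}
\begin{proof}
If $h=0$, we output $x$. Otherwise, let $J$ be the set of all $j$ such that $S_j$ has a tight cut $\{e,f\}$ with $y_e=c_e$ and $y_f=c_f$. On every other sector we obtain a flip by setting $\sigma_e:=1$ if $y_e<c_e$ and $\sigma_e:=-1$ if $y_e=c_e$. If $C-J$ has a matching of size $h$, then Lemma~\ref{lem:combine} turns these flips into a feasible routing of value $k$.

If not, let $F$ be the union of one witnessing cut for each $j\in J$. These cuts are critical by~\eqref{eq:tight}, so $F\subseteq F_k$. Lemma~\ref{lem:runs} gives $\odd(F_k,c)\ge\odd(F,c)=\odd(F,y)>2r$.
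\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
For every feasible fractional routing $x'$ and every critical cut $\{e,f\}$, we have
\begin{equation}\label{eq:critical}
c_e+c_f\ge\ell_e(x')+\ell_f(x')\ge u(e,f)-(U-|x'|)=c_e+c_f+|x'|-k.
\end{equation}
Hence a feasible routing of value $k$ has load $c_e$ on each $e\in F_k$, and the conditions are necessary by Lemma~\ref{lem:parity}.

Conversely, if $k\le k^*$, then scaling gives a feasible fractional routing of value $k$. Let each $\varphi_e$ vanish on $[0,c_e]$. Lemmas~\ref{lem:clean}, \ref{lem:redistribution}, and~\ref{lem:reduce} yield a reduced looped routing of value $k$ with loads at most $c$, and Lemma~\ref{lem:blocked} shows that the conditions are sufficient. Finally, if $k<k^*$, then~\eqref{eq:critical} with $|x'|=k^*$ shows that $F_k$ is empty.
\end{proof}

\section{Combinatorial algorithm}

Suppose that the requests are listed explicitly, i.e., the demands are encoded in unary, and that we only want to maximize the value. Then no linear program is needed. We use the combinatorial polynomial-time algorithm of~\cite{AAAE}. Given a list of paths in a capacitated ring, it finds a largest sublist that respects the capacities.

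We run it on the list with $u_i$ copies of both $P_i$ and $\bar P_i$ for each $i\in I$. The result is an integral relaxed routing with loads at most $c$ and of maximum value $K$. Every routing is a relaxed routing, so $k:=\min\{K,U\}$ is an upper bound on the optimum. We discard paths until the value is $k$ and apply Lemmas~\ref{lem:reduce} and~\ref{lem:blocked}, whose proofs are combinatorial. If we obtain a feasible routing of value $k$, it is optimal. Otherwise $h\ge1$, and by Theorem~\ref{thm:char} no such routing exists. In this case a second alternation gives an optimal routing.

\begin{lemma}
Given a reduced looped routing $(x,h)$ of value $k$ with $h\ge1$ and loads $y$, in polynomial time we can compute a routing of value $k-1$ with loads at most $y$.
\end{lemma}
\begin{proof}
For $j=0,\dots,2h-2$, add the call $i_j$ to $x$, on the route $Q_j$ if $j$ is even and on $E\setminus Q_j$ if $j$ is odd. Let $0\le p<s$. An edge of $G_p$ lies in $Q_j$ exactly if $j<t:=\min\{p+1,2h-1\}$. So it lies in
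\[
\lceil t/2\rceil+(h-1)-\lfloor t/2\rfloor\in\{h-1,h\}
\]
of the $2h-1$ new routes. An edge of $G_{p+s}$ lies in exactly the other new routes. Thus every load of $x$ grows by at most $h$.
\end{proof}

\section{Applications and extensions}

We first list some objectives that Theorem~\ref{thm:main} covers. We then show that, unless $\mathrm P=\mathrm{NP}$, it extends neither to bidirected rings nor to profits.

\subsection{Other objectives}

With linear costs, we obtain a routing of minimum total length among those of maximum value, for any non-negative edge lengths. Binary search on a uniform capacity gives the smallest maximum load with which $k$ of the requests can be routed. If the requests are listed explicitly, then all loads lie in $\{0,\dots,U\}$, so any non-decreasing convex costs can be tabulated, for example the squares of the loads. By trying all $k$, we can then also minimize these costs plus a uniform penalty per rejection.

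\subsection{Bidirected rings}

In a \emph{bidirected ring}, each edge has a forward and a backward capacity. The terminals of a call $i$ are ordered, and $P_i$ is the clockwise route from the first to the second. A request on $P_i$ uses one unit of forward capacity on each edge of $P_i$. A request on $\bar P_i$ uses one unit of backward capacity on each edge of $\bar P_i$.

\begin{theorem}
In bidirected rings, finding a feasible routing of maximum value is strongly NP-hard, even if all clockwise routes have the same length.
\end{theorem}
\begin{proof}
We reduce from set splitting with sets of size two or three, which is NP-complete~\cite[SP4]{GJ}. The task is to color the elements $1,\dots,n$ red and blue such that none of the given sets $H_{n+1},\dots,H_m$ is monochromatic. Write $H_g=\{w_{g,1}<\dots<w_{g,\mu_g}\}$, and let $\mu_w:=2$ for each element $w$.

Intuitively, the forward requests will form $m$ tokens that move to the right through a grid, and the backward requests will form $m$ tokens that drift to the left. Each token has a state that can only increase. Cells of demand one forbid certain pairs of states.

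\paragraph{Construction.}
Let $T:=6m$, $W:=9m+1$, and $K:=m(T+1)$. A \emph{cell} consists of a row $t\in\{0,\dots,T\}$ and a position $p\in\{-3m,\dots,6m\}$. Its \emph{index} is $tW+p+3m$, so each row consists of $W$ consecutive indices. For $i,j\in\{1,\dots,m\}$ and $\sigma,\tau\in\{1,2,3\}$ define the positions
\[
\alpha_t(i,\sigma):=t-3i+\sigma\qquad\text{and}\qquad\beta(j,\tau):=3j-\tau.
\]
Both $\alpha_t$ and $\beta$ are injective. Let $\langle i,\sigma;j,\tau\rangle$ be the cell in row $t=3i+3j-\sigma-\tau$ at position $\alpha_t(i,\sigma)=\beta(j,\tau)$. The \emph{conflict cells} are
\begin{itemize}
\item $\langle w,1;w,1\rangle$ for each element $w$, and
\item $\langle w_{g,\tau},2;g,\tau\rangle$ and $\langle g,\tau;w_{g,\tau},2\rangle$ for each set $H_g$ and each $\tau\le\mu_g$.
\end{itemize}
They lie in the rows $1,\dots,T-1$ and have demand one. All other cells of these rows have demand two. In row $0$, the positions $\alpha_0(i,1)$ and $\beta(j,1)$ have demand one. In row $T$, the positions $\alpha_T(i,\mu_i)$ and $\beta(j,\mu_j)$ have demand one. The remaining cells of these two rows have demand zero. Note that the $\alpha$-cells lie to the left of all $\beta$-cells in row $0$, and to their right in row $T$.

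The ring has the edges $0,\dots,2(T+2)W-1$ in clockwise order. A cell with index $q$ and positive demand becomes a call with that demand, whose clockwise route is $\{2q,\dots,2q+2W\}$. This route contains the edge $2\lambda$ exactly if $\lambda-W\le q\le\lambda$, and it contains the edge $2\lambda+1$ exactly if $\lambda-W<q\le\lambda$. All forward capacities are $m$. The backward capacity is $K-m$ on the edges $2\lambda+1$ with $W-1\le\lambda<(T+1)W$, and it is $K$ elsewhere.

Let $X$ and $Y$ be the multisets of indices that a routing sends forward and backward. The forward capacities are respected exactly if
\begin{itemize}
\item[(F)] any $W+1$ consecutive indices contain at most $m$ members of $X$.
\end{itemize}
This implies $|X|\le K$. The last edge lies on every counterclockwise route, so feasibility also implies $|Y|\le K$. If $|Y|=K$, then the backward capacities are respected exactly if
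\begin{itemize}
\item[(B)] any $W$ consecutive indices in $\{0,\dots,(T+1)W-1\}$ contain at least $m$ members of $Y$.
\end{itemize}
We show that a feasible routing of value $2K$ exists if and only if the sets can be split.

\paragraph{From a coloring to a routing.}
We define states $\xi_i(t)$ and $\eta_j(t)$. For $t=0$ all states are $1$, and for $t=T$ they are $\mu_i$ and $\mu_j$. For $0<t<T$ they are constant. Namely, let $(\xi_w,\eta_w):=(1,2)$ for a red element $w$ and $(\xi_w,\eta_w):=(2,1)$ for a blue one. For a set $H_g$, choose $\xi_g$ and $\eta_g$ such that $w_{g,\xi_g}$ is blue and $w_{g,\eta_g}$ is red.

In row $t$, put the positions $\alpha_t(i,\xi_i(t))$ into $X$ and the positions $\beta(j,\eta_j(t))$ into $Y$. Each of $X$ and $Y$ uses a cell at most once, and by the choice of the states no cell of demand one is used by both. So the demands are respected. For fixed $i$, the index used by $X$ grows by at least $W+1$ from row to row, which gives (F). For fixed $j$, the index used by $Y$ starts in row $0$, ends in row $T$, and grows by at most $W$ from row to row, which gives (B).

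\paragraph{From a routing to a coloring.}
Let a feasible routing with $|X|=|Y|=K$ be given. By (F) and (B), each row contains exactly $m$ members of $X$ and exactly $m$ members of $Y$. Denote their positions in row $t$ by $p_1(t)\ge\dots\ge p_m(t)$ and $p'_1(t)\le\dots\le p'_m(t)$, respectively.

The indices from the cell $(t,p_i(t))$ up to the cell $(t+1,p_i(t+1))$ contain at least $m+1$ members of $X$. So (F) gives $p_i(t+1)\ge p_i(t)+1$. The indices strictly between $(t,p'_j(t))$ and $(t+1,p'_j(t+1))$ contain at most $m-1$ members of $Y$. So (B) gives $p'_j(t+1)\le p'_j(t)$. The order of the cells of demand one in rows $0$ and $T$ implies
\[
p_i(0)\ge\alpha_0(i,1),\quad p_i(T)\le\alpha_T(i,\mu_i),\quad p'_j(0)\le\beta(j,1),\quad p'_j(T)\ge\beta(j,\mu_j).
\]
Therefore $p_i(t)=\alpha_t(i,\xi_i(t))$ and $p'_j(t)=\beta(j,\eta_j(t))$ for non-decreasing functions $\xi_i$ and $\eta_j$ with values in $\{1,\dots,\mu_i\}$ and $\{1,\dots,\mu_j\}$.

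Color an element $w$ red if $\xi_w(6w-2)=1$, and blue otherwise. The conflict cell $\langle w,1;w,1\rangle$ lies in row $6w-2$. So for all $t\ge6w-2$ we have $\eta_w(t)=2$ if $w$ is red, and $\xi_w(t)=2$ if $w$ is blue.

Suppose that all elements of $H_g$ are blue. The conflict cell $\langle w_{g,\tau},2;g,\tau\rangle$ lies in row $t_\tau:=3w_{g,\tau}+3g-2-\tau\ge6w_{g,\tau}-2$. Hence $X$ uses it, and $\eta_g(t_\tau)\ne\tau$. Since $t_\tau$ increases with $\tau$ and $\eta_g$ is non-decreasing, induction gives $\eta_g(t_\tau)\ge\tau+1$. For $\tau=\mu_g$ this is a contradiction. If all elements of $H_g$ are red, the same argument applies to $\xi_g$ and the cells $\langle g,\tau;w_{g,\tau},2\rangle$.

All numbers in the construction are polynomial in $m$, so the hardness is strong.
\end{proof}

\subsection{Requests with profits}

We return to undirected rings, but now each accepted request earns an individual profit.

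\begin{theorem}
Finding a feasible routing of maximum profit is strongly NP-hard, even if all demands are one.
\end{theorem}
\begin{proof}
We reduce from three-dimensional matching~\cite[SP1]{GJ}. We are given disjoint sets $A_1,A_2,A_3$ of size $q$ and $m\ge q$ triples in $A_1\times A_2\times A_3$, and we ask for $q$ disjoint triples. Let $A_4$ be a copy of $A_3$, and extend each triple by the copy of its third element.

In clockwise order, the ring consists of the vertices $A_1\cup A_2$, vertices $t_1,\dots,t_m$, then $4q$ dummy vertices, vertices $t'_1,\dots,t'_m$, and the vertices $A_3\cup A_4$. It has $2L$ edges, where $L:=m+4q$, and $t_j$ is opposite to $t'_j$. Triple $j$ has one \emph{long} call $\{t_j,t'_j\}$ of profit $L+1$. It also has four \emph{short} calls, which join $t_j$ to its elements in $A_1\cup A_2$ and $t'_j$ to its elements in $A_3\cup A_4$. The profit of a short call is the distance of its terminals, which is less than $L$.

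The edge $e_0$ from $A_3\cup A_4$ to $A_1\cup A_2$ has capacity $m-q$. Going clockwise, the capacity rises by one at each vertex of $A_1\cup A_2$ and at each $t'_j$. It drops by one at each $t_j$ and at each vertex of $A_3\cup A_4$, and it does not change at dummy vertices. All capacities are non-negative.

The profit of a feasible routing is at most $m+\sum_e c_e$. Equality holds exactly if all long calls are accepted, all accepted short calls take their shorter routes, and all loads equal the capacities. Assume the first two conditions, and call $j$ \emph{selected} if its long call avoids $e_0$.

With all routes oriented clockwise, the load changes at a vertex by the number of routes starting there minus the number ending there. At $t_j$, the long call contributes $+1$ if $j$ is selected and $-1$ otherwise, and each accepted short call contributes $-1$. At $t'_j$ all signs are reversed. So the load changes like the capacity at both vertices exactly if either $j$ is selected and all four of its short calls are accepted, or $j$ is not selected and none of them is. At an element, the load changes like the capacity exactly if precisely one of its calls is accepted.

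Hence the bound can be attained only if the selected triples cover every element exactly once. Conversely, if we select $q$ disjoint triples and accept their short calls, then all changes agree and $e_0$ has load $m-q$. So the bound is attained.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AAAE} U.~Adamy, C.~Amb\"uhl, R.~S. Anand, and T.~Erlebach. Call control in rings. \emph{Algorithmica} 47, 2007. Preliminary version in ICALP 2002.
\bibitem{AE} R.~S. Anand and T.~Erlebach. Routing and call control algorithms for ring networks. In \emph{Algorithms and Data Structures (WADS)}, 2003.
\bibitem{ARWWZ} A.~Armbruster, L.~Rohwedder, S.~Weltge, A.~Wiese, and R.~Zhang. Multiplicative assignment with upgrades. arXiv:2504.07663, 2025.
\bibitem{ALSV} D.~Avramidis, A.~Lassota, U.~Schmidt-Kraepelin, and A.~Vetta. Computing Thiele rules on interval elections and their generalizations. arXiv:2605.03067, 2026.
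\bibitem{BOR} J.~J. Bartholdi, J.~B. Orlin, and H.~D. Ratliff. Cyclic scheduling via integer programs with circular ones. \emph{Operations Research} 28, 1980.
\bibitem{BCLR} C.~Bentz, M.-C. Costa, L.~L\'etocart, and F.~Roupin. Multicuts and integral multiflows in rings. \emph{European Journal of Operational Research} 196, 2009.
\bibitem{Erlebach} T.~Erlebach. Approximation algorithms and complexity results for path problems in trees of rings. In \emph{MFCS}, 2001.
\bibitem{Frank} A.~Frank. Edge-disjoint paths in planar graphs. \emph{Journal of Combinatorial Theory, Series B} 39, 1985.
\bibitem{FNSST} A.~Frank, T.~Nishizeki, N.~Saito, H.~Suzuki, and \'E.~Tardos. Algorithms for routing around a rectangle. \emph{Discrete Applied Mathematics} 40, 1992.
\bibitem{GJ} M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.
\bibitem{GVY} N.~Garg, V.~V. Vazirani, and M.~Yannakakis. Primal-dual approximation algorithms for integral flow and multicut in trees. \emph{Algorithmica} 18, 1997.
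\bibitem{Madow} W.~G. Madow. On the theory of systematic sampling, II. \emph{Annals of Mathematical Statistics} 20, 1949.
\bibitem{MS} P.~Manurangsi and K.~Sornat. Polynomial-time algorithm for Thiele voting rules with voter interval preferences. arXiv:2604.05953, 2026.
\bibitem{OS} H.~Okamura and P.~D. Seymour. Multicommodity flows in planar graphs. \emph{Journal of Combinatorial Theory, Series B} 31, 1981.
\bibitem{SSW} A.~Schrijver, P.~Seymour, and P.~Winkler. The ring loading problem. \emph{SIAM Journal on Discrete Mathematics} 11, 1998.
\bibitem{WW} G.~Wilfong and P.~Winkler. Ring routing and wavelength translation. In \emph{SODA}, 1998.
\end{thebibliography}

\appendix
\section{Deferred proof}\label{apx}

\begin{proof}[Proof of Lemma~\ref{lem:OS}]
Write $\slack(e,f):=w_e+w_f-d(e,f)$. We route the calls one at a time and maintain the assumptions of the lemma.

For a call $i$, choose $e,f\in P_i$ with minimum slack and $e',f'\in\bar P_i$ with minimum slack, named such that $e,f,e',f'$ is their clockwise order. Let $V_1,V_2,V_3,V_4$ be the sets of vertices between $e$ and $f$, between $f$ and $e'$, between $e'$ and $f'$, and between $f'$ and $e$. Here $V_1$ is empty if $e=f$, and $V_3$ is empty if $e'=f'$. In the expression
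\[
d(e,e')+d(f,f')-d(e,f)-d(e',f'),
\]
each call between $V_2$ and $V_4$ is counted twice, and all other calls cancel. Since $i$ is such a call,
\[
\slack(e,f)+\slack(e',f')\ge\slack(e,e')+\slack(f,f')+2d_i\ge2d_i .
\]
Set $x_{P_i}:=\min\{d_i,\slack(e,f)/2\}$ and $x_{\bar P_i}:=d_i-x_{P_i}$, so that $x_{\bar P_i}\le\slack(e',f')/2$. Subtract the resulting loads from $w$ and set $d_i$ to zero.

The slack of two edges of $P_i$ drops by $2x_{P_i}$, the slack of two edges of $\bar P_i$ drops by $2x_{\bar P_i}$, and all other slacks are unchanged. Thus all slacks stay non-negative. If the data are integral and the slacks are even, then both amounts are integers and the slacks stay even. After the last call we have $2w_e=\slack(e,e)\ge0$ for every edge $e$, so the loads respect the original bounds.
\end{proof}

\end{document}
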